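\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{A short proof of the bounded diameter\\ strengthening of K\H onig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By K\H onig's theorem, the vertices of a $2$-edge-coloured graph with independence number $\alpha$ can be covered by at most $\alpha$ monochromatic components. DeBiasio, Gir\~ao, Haxell and Stein showed that the components can be replaced by monochromatic subgraphs of diameter at most $8\alpha^2+12\alpha+6$.

We prove their theorem by a half-page induction that uses no other result, not even K\H onig's theorem. The proof also lowers the bound on the diameter to $2\alpha+2$.
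\end{abstract}

\section{Introduction}

Write $\alpha(G)$ for the \emph{independence number} of a graph $G$, the maximum number of pairwise nonadjacent vertices. In a \emph{$2$-colouring} of the edges of $G$, each edge is red or blue (or both). A family of subgraphs \emph{covers} a set of vertices if each of those vertices lies in some member of the family.

K\H onig proved that in a bipartite graph, a largest matching and a smallest vertex cover have the same size. By passing to the bipartite graph that records which red components meet which blue components, one obtains the following well-known equivalent form (see \cite{DKMS}).

\begin{theorem}[K\H onig \cite{Kon}]\label{thm:K}
If the edges of a graph $G$ are $2$-coloured, then at most $\alpha(G)$ monochromatic components suffice to cover $V(G)$.
\end{theorem}

This gives no control over distances inside the components. For complete graphs such control is folklore: one of the two colours forms a spanning subgraph of diameter at most $3$ (see \cite[Theorem 2.1.11]{W}). Here and below, the diameter of a subgraph is measured using its own edges only. DeBiasio, Kamel, McCourt and Sheats \cite{DKMS} conjectured that every $2$-edge-coloured graph $G$ can be covered by $\alpha(G)$ monochromatic subgraphs whose diameters are bounded in terms of $\alpha(G)$. For $\alpha(G)=2$ they obtained diameter $6$, which Gy\'arf\'as and S\'ark\"ozy \cite{GS} later reduced to $4$. The conjecture was settled in \cite{DGHS}.

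\begin{theorem}[DeBiasio, Gir\~ao, Haxell, Stein \cite{DGHS}]\label{thm:DGHS}
If the edges of a graph $G$ with $\alpha(G)=\alpha$ are $2$-coloured, then $V(G)$ can be covered by at most $\alpha$ monochromatic subgraphs of diameter at most $8\alpha^2+12\alpha+6$.
\end{theorem}

The proof in \cite{DGHS} uses Theorem~\ref{thm:K} to reduce to the case of a long red shortest path. It then labels nearby vertices by their blue neighbours in an independent set, chooses a largest well-separated set with distinct labels, and analyses alternating paths through that set. A second proof of the conjecture, with a much larger bound, follows from a general reduction of Pokrovskiy \cite{P}, which also starts from Theorem~\ref{thm:K} and relies on the sunflower lemma.

We give a direct proof of a stronger statement. The \emph{red ball} of radius $d$ with centre $v$ is the set of vertices that can be reached from $v$ by a red path of length at most $d$. Blue balls are defined in the same way, and a \emph{monochromatic ball} is a ball of either colour.

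\begin{theorem}\label{thm:main}
If the edges of a graph $G$ with $\alpha(G)=\alpha$ are $2$-coloured, then $V(G)$ is the union of at most $\alpha$ monochromatic balls of radius $\alpha+1$.
\end{theorem}

Breadth-first search from the centre shows that a monochromatic ball of radius $d$ is the vertex set of a monochromatic tree of diameter at most $2d$. So Theorem~\ref{thm:main} gives a cover by at most $\alpha$ monochromatic trees of diameter at most $2\alpha+2$, and it therefore implies both Theorem~\ref{thm:DGHS} and Theorem~\ref{thm:K}. To our knowledge, no linear bound was known before.

The idea is that induction easily yields a cover with at most one ball too many, and that after increasing the radii by one, we can save a ball by covering afresh either what the red balls miss or what the blue balls miss. Deleting neighbourhoods in order to induct on $\alpha$ is a step also used in \cite{DGHS,GS}. Splitting a min-max problem into two smaller ones along a nontrivial cut is a classical device, as in the proof of Hall's theorem by Halmos and Vaughan \cite{HV} and the proof of Dilworth's theorem by Perles \cite{Per}. Our final count, in which two covers have total size at most $2\alpha+1$, resembles the one in the inductive proof of the matroid intersection theorem (see \cite[Chapter 41]{S}).

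\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $V=V(G)$. For $W\subseteq V$ we abbreviate $\alpha(G[W])$ to $\alpha(W)$. As in \cite{DGHS}, $N^R_{\le d}(W)$ and $N^B_{\le d}(W)$ denote the unions of the red and of the blue balls of radius $d$ with centres in $W$.

We use induction on $\alpha$. If $\alpha=0$ then $V$ is empty, so let $\alpha\ge1$. A ball of $G[W]$ is contained in every ball of $G$ with the same centre and colour and at least the same radius. Hence the induction hypothesis gives:
\begin{equation}\label{eq:ind}
\text{if $\alpha(W)<\alpha$, then $W$ is covered by at most $\alpha(W)$ monochromatic balls of radius $\alpha$.}
\end{equation}

Choose any vertex $v$. Deleting $v$ and its neighbours lowers the independence number, so by \eqref{eq:ind} at most $\alpha-1$ monochromatic balls of radius $\alpha$ cover the remaining vertices. Adding the red ball and the blue ball of radius $\alpha$ centred at $v$, we get \emph{nonempty} sets $S$ and $T$ of centres such that
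\begin{equation}\label{eq:cover}
V=N^R_{\le\alpha}(S)\cup N^B_{\le\alpha}(T)
\qquad\text{and}\qquad |S|+|T|\le\alpha+1.
\end{equation}
Now increase the radii by one, and let
\[
X=V\setminus N^R_{\le\alpha+1}(S)
\qquad\text{and}\qquad
Y=V\setminus N^B_{\le\alpha+1}(T).
\]
By \eqref{eq:cover} we have $Y\subseteq N^R_{\le\alpha}(S)$, so $X$ contains no vertex of $Y$ and no red neighbour of a vertex of $Y$. Likewise $X\subseteq N^B_{\le\alpha}(T)$, so $Y$ contains no blue neighbour of a vertex of $X$. Thus $X$ and $Y$ are disjoint and no edge joins them. It follows that $\alpha(X)+\alpha(Y)\le\alpha$, and so
\[
\bigl(|S|+\alpha(X)\bigr)+\bigl(|T|+\alpha(Y)\bigr)\le 2\alpha+1.
\]
One of the two bracketed integers is therefore at most $\alpha$. By the symmetry between the colours, we may assume that $|S|+\alpha(X)\le\alpha$.

As $S$ is nonempty, $\alpha(X)<\alpha$, so by \eqref{eq:ind} at most $\alpha(X)$ monochromatic balls of radius $\alpha$ cover $X$. Increase their radii to $\alpha+1$ and add the $|S|$ red balls of radius $\alpha+1$ centred in $S$, which cover $V\setminus X$. This gives at most $|S|+\alpha(X)\le\alpha$ balls whose union is $V$.\qed

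\section{Concluding Remarks}

The radius in Theorem~\ref{thm:main} is best possible for $\alpha=1$, as is seen by splitting $K_4$ into a red path and a blue path with three edges each. For large $\alpha$ we do not know whether any growth is necessary. Our argument adds one to the radius at each level of the induction, so it leaves open the question from \cite{DKMS,DGHS} of whether an absolute constant can bound the diameter.

One can also ask about more colours. Combining his reduction with Aharoni's proof \cite{A} of Ryser's conjecture for three colours, Pokrovskiy \cite{P} showed that every $3$-edge-coloured graph $G$ can be covered by $2\alpha(G)$ monochromatic subgraphs of diameter bounded in terms of $\alpha(G)$. His bound is very large, and he suggests that a polynomial one should hold. In view of Theorem~\ref{thm:main}, it would be interesting to know whether a linear bound holds there as well.

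\end{document}
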